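# Which hairs land in Sierpiński curve Julia sets of transcendental entire maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $a>1$ the Julia set of $f_a(z)=a(z-(1-a))\exp(z+a)$ is a Sierpiński curve. Garijo, Jarque and Moreno Rocha showed that, for $a\ge3$, some of its hairs do not land and have indecomposable closures. For every $a>1$ and every bounded itinerary not ending in zeros, we give explicit necessary and sufficient conditions for the hair to land, for its closure to be indecomposable, and for its accumulation set to be an arc or an indecomposable continuum. The conditions do not depend on $a$. The internal angles of the immediate basin of $-a$ whose hairs do not land form a residual set of Hausdorff dimension $1/2$. We also obtain exact criteria for landing and for indecomposability of the closure for $\lambda e^z$, $\lambda>1/e$.

**Keywords:** entire maps, hairs, landing criterion, accumulation set, indecomposable continua.

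**Mathematics Subject Classification (2020):** 37F10, 37F20, 54F15.

## 1. Introduction

The *Julia set* of a transcendental entire map consists of the points near which the iterates fail to be normal. For many maps with a bounded set of singular values it contains curves of escaping points, called *hairs*, that tend to infinity at one end [DT, RRRS]. The limit points in the Riemann sphere at the other end form the *accumulation set* of the hair, and the hair *lands* if this set is a point. A continuum is *indecomposable* if it is not the union of two proper subcontinua.

This paper concerns the maps
$$f_a(z)=a(z-(1-a))\exp(z+a),\qquad a>1 .$$
The critical point $-a$ is fixed and the asymptotic value $0$ escapes along the real axis. Morosawa [M] proved that the Fatou components are bounded Jordan domains and that the Julia set is a Sierpiński curve. Garijo, Jarque and Moreno Rocha [GJM] proved that, given $a\geq 3$ and a binary word $\tau$, there are integers $k_j$ for which the hairs with itinerary
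$$\tau\,11\,0^{k_1}\,11\,0^{k_2}\,11\,0^{k_3}\ldots \tag{1.1}$$
accumulate on themselves. Their closures are indecomposable, and each meets the boundary of the immediate basin of $-a$ in one point. The $k_j$ are chosen inductively, with no estimate of their size.

Most related work deals with $E_\lambda(z)=\lambda e^z$. After Devaney's first example [D], Devaney and Jarque [DJ] obtained indecomposable continua for $\lambda>1/e$ from bounded itineraries with sufficiently long blocks of zeros. Other parameters are treated in [DJM, R1], unbounded itineraries by Opoka [O], and a map with Baker domains in [FJ]. For $\lambda=2\pi i$, Fu and Zhang [FZ] constructed bounded accumulation sets that are arcs, or indecomposable continua containing part or none of the hair. The Hausdorff dimension of the set of points with a given itinerary is computed in [PZ] and by Horbaczewska, Opoka and Pawelec [HOP], who note that the list of topological possibilities is still unknown. These papers construct particular non-landing hairs or measure their closures. We know of no earlier characterization of the itineraries that produce them, for $f_a$ or for $E_\lambda$ with $\lambda>1/e$.

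Our results are as follows. Let $a>1$, and let $s=s_0s_1\ldots$ be a bounded itinerary, not necessarily binary, with infinitely many nonzero symbols. The hair with itinerary $s$ **fails to land if and only if** $s$ can be written as
$$s=\tau_0\,0^{d_1}\,\tau_1\,0^{d_2}\,\tau_2\ldots,\qquad d_{m+1}=d_m+|\tau_m|,\quad |\tau_m|\ge 2\quad(m\ge1), \tag{1.2}$$
where each word $\tau_m$ ends in a nonzero symbol (Theorem 4.1). Let $k(n)$ be the number of consecutive zeros of $s$ starting at position $n$, and put
$$\beta(s)=\limsup_{n\to\infty}\,(k(n)-n)\in\mathbb Z\cup\{\pm\infty\}.$$
This number determines which part of the hair lies in the accumulation set. The closure of the hair is **indecomposable if and only if** $\beta(s)=+\infty$ (Theorem 4.3).

An accumulation set that is not a point is an arc, an indecomposable continuum, or a decomposable continuum containing an indecomposable one. All three occur, and Theorem 4.7 tells them apart in terms of $s$. For the itineraries (1.1), linear growth of the blocks already prevents landing:

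| $k_j$ | accumulation set |
|---|---|
| $j$ | a point |
| $2j$ | an arc disjoint from the hair |
| $3j$ or $2^j$ | a bounded indecomposable continuum disjoint from the hair |
| $3^j$ | the whole closure of the hair, which is indecomposable |

The non-landing internal angles have Hausdorff dimension exactly $1/2$ (Theorem 4.9). Finally, the criteria for landing and for indecomposable closure hold for $E_\lambda$, $\lambda>1/e$, except that the words in (1.2) may then end in any symbol (Theorem 4.10). We do not treat unbounded itineraries or non-real parameters.

In §2 we describe the dynamical plane and construct the hairs. The estimates on orbits that pass near the asymptotic value are in §3, and the main results are proved in §4.

*Notation and terminology.* $\mathbb H$ is the open upper half-plane, $\sigma$ is the shift, $|\tau|$ is the length of a word, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. Closures of hairs are taken in the Riemann sphere.

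## 2. Dynamical plane for parameters $a>1$

In the coordinate $w=z+a$, the map $f_a$ becomes
$$F(w)=a+a(w-1)e^w,\qquad F'(w)=awe^w .$$
Its singular values are the superattracting fixed point $0$ and the asymptotic value $v=a$. Let $J$ be its Julia set. Since the singular set is bounded, every escaping point belongs to $J$ [EL].

To factor out the real symmetry, put $\Phi(w)=\operatorname{Re}F(w)+i|\operatorname{Im}F(w)|$ and write $w_n=\Phi^n(w)$. Thus $w_n$ is $F^n(w)$ or its conjugate. For $j\geq 0$ let
$$S_j=\{w\in\mathbb H:\ j\pi<\operatorname{Im}w+\arg(w-1)<(j+1)\pi\},$$
with $\arg(w-1)\in(0,\pi)$. Up to translation, $S_0$ and $S_1$ are the upper halves of the domains $T_0$ and $T_1$ of [GJM]. Fix $N\ge1$, and set $h=(N+1)\pi$ and $\Pi=\{0\le\operatorname{Im}w\le h\}$.

**Lemma 2.1.**

(a) *The sets $S_0,\dots,S_N$ lie in $\Pi$. The map $\Phi$ sends $\partial S_j$ into $\mathbb R$, and sends $S_j$ conformally or anticonformally onto $\mathbb H$. The inverse $G_j$ extends continuously to $\mathbb R\setminus\{0,v\}$. Moreover, $G_0$ extends by reflection to a univalent map on $\mathbb C\setminus(-\infty,0]$, with $G_0(F(x))=x$ for $x\ge v$.*

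(b) *$F(\mathbb R)\subset[0,\infty)$. For $j\ge1$, the set $\overline{S_j}\cap J$ misses $[0,\infty)$, and $\operatorname{dist}(S_j,[v,\infty))\ge1/2$.*

(c) *On $[v,\infty)$ we have $F(x)>x$ and $F'(x)>0$, and $\log F'(x)-x$ is bounded below and is $o(x)$. The map $F$ is bounded on every left half of $\Pi$. Uniformly for $w=x+iy\in\Pi$, as $x\to+\infty$,*
$$F(w)=(1+o(1))F(x)e^{iy},\qquad F'(w)/F(w)\to1 .$$

(d) *There is a function $\varphi:\mathbb R\to\mathbb R$ with $\frac12\le\varphi'\le\frac32$, $\varphi(x)\ge x$, and $\varphi(x)/x\to1$ as $x\to-\infty$, such that $\log|F(w)-v|-\varphi(\operatorname{Re}w)$ is bounded on $S_1\cup\dots\cup S_N$.*

(e) *$S_0\subset\{\operatorname{Re}w>0\}$.*

*Proof.* The function $\operatorname{Im}w+\arg(w-1)$ is an argument of $F(w)-v$, and $S_j$ is convex in the coordinates $(\operatorname{Im}w,\arg(w-1))$. So the $S_j$ are the components of $F^{-1}(\mathbb C\setminus\mathbb R)$ in $\mathbb H$. The singular values are real, so $F$ maps each $S_j$ conformally onto a half-plane. Explicitly,
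$$S_0=\{x+iy:\ 0<y<\pi,\ x>1-y\cot y\}.$$
The function $1-y\cot y$ increases from $0$ and is less than $1/2$ at $y=1$. Hence $S_0$ contains the upper half of a disk around each $x>0$, of radius $1/2$ when $x\ge1$. Also $0\notin J$, the minimum of $F$ on $\mathbb R$ is $F(0)=0$, and $F$ maps $(0,\infty)$ increasingly onto itself. This gives (a), (b) and (e).

Part (c) follows from the formulas for $F$ and $F'$. For (d), take $\varphi(x)=x+\frac12\log(1+x^2)$, and note that $|w-1|$ is comparable to $\sqrt{1+x^2}$ on $S_1\cup\dots\cup S_N$. ∎

From now on, $s\in\{0,\dots,N\}^{\mathbb N_0}$ has infinitely many nonzero symbols. Define
$$X_s=\{w\in J:\ w_n\in S_{s_n}\text{ for all }n\ge0\},\qquad \widehat X_s=X_s\cup\{\infty\}.$$
We have
$$w\in J,\quad w_n\in\overline{S_{s_n}}\ \text{ for all } n\quad\Longrightarrow\quad w\in X_s. \tag{2.1}$$
Indeed, if $w_n\in\partial S_{s_n}$, then $w_m\in[0,\infty)$ for all $m\ge n+2$, contrary to Lemma 2.1(b). In particular, $\widehat X_s$ is compact.

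### 2.1. Dynamics on the boundary of the immediate basin

The immediate basin $\mathcal A^*$ of $0$ is a bounded Jordan domain [M], and $0$ is the only critical point of $F$. So the Böttcher map extends to a conjugacy between $F$ on $\overline{\mathcal A^*}$ and $z\mapsto z^2$ on the closed unit disk. Let $\xi(\theta)\in\partial\mathcal A^*$ correspond to $e^{2\pi i\theta}$.

**Proposition 2.2.** *For non-dyadic $\theta\in(0,1/2)$, define $s(\theta)$ by $s_n=0$ if $\|2^n\theta\|<1/4$ and $s_n=1$ otherwise. Then $\xi(\theta)\in X_{s(\theta)}$. The map $\theta\mapsto s(\theta)$ is a bijection onto the binary sequences with infinitely many ones. Prescribing the first $n$ symbols corresponds to a dyadic interval of length $2^{-n-1}$.*

*Proof.* The Böttcher map commutes with conjugation and has positive derivative at $0$. The sectors $0<\arg z<\pi/2$ and $\pi/2<\arg z<\pi$ of the closed disk therefore correspond to connected subsets of $\mathbb H\setminus F^{-1}(\mathbb R)$ that accumulate at $0$. By the sign of $\operatorname{Im}F$, these lie in $S_0$ and $S_1$ respectively. Since $\Phi(\xi(\theta))=\xi(\|2\theta\|)$, the rest is the usual coding of the tent map. ∎

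### 2.2. Dynamics far to the right

Choose an increasing homeomorphism $t\mapsto v_t$ from $[0,\infty)$ onto $[v,\infty)$ with $v_{t+1}=F(v_t)$. Thus $v_k=F^k(v)$ for integers $k$. For $c>0$ we have $v_{t+c}-v_t\to\infty$, because $F'\to\infty$. Since $F'/F\to1$, it follows that
$$v_{t+c}/v_t\to\infty\qquad(t\to\infty). \tag{2.2}$$
We use the rectangles
$$B_t=\{w\in\Pi:\ |\operatorname{Re}w-v_t|\le1\},$$
which are narrow versions of the targets of [DJ, GJM].

**Lemma 2.3.** *If $t_0$ is large enough and $R=v_{t_0+1}+1$, the following hold.*

(a) *Let $w,\Phi(w)\in\Pi$ and $\operatorname{Re}w\ge v_{t_0}-1$. Then $|F'(w)|\ge2$ and $|\operatorname{Re}\Phi(w)|\ge2\operatorname{Re}w$. If $\operatorname{Re}\Phi(w)<0$, then $\operatorname{Im}w>1$.*

(b) *If $w,\Phi(w)\in\Pi$, $t\ge t_0$ and $\big||\operatorname{Re}\Phi(w)|-v_{t+1}\big|\le1$, then $w\in B_t$.*

(c) *Let $w_0,\dots,w_n\in\Pi$ all satisfy $|\operatorname{Re}w_j|\ge R$, and define $t$ by $|\operatorname{Re}w_n|=v_{t+n}$. Then $t\ge t_0$, and $w_j\in B_{t+j}$ for $0\le j<n$.*

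*Proof.* Part (a) follows from Lemma 2.1(c). In (b), $|F(w)|/F(v_t)\to1$ uniformly as $t\to\infty$. By Lemma 2.1(c), $x=\operatorname{Re}w\to+\infty$ and $F(x)/F(v_t)\to1$, so $x-v_t\to0$. Part (c) follows by downward induction. If $\big||\operatorname{Re}w_j|-v_{t+j}\big|\le1$, then $v_{t+j}\ge v_{t_0+1}$, so (b) applies to $w_{j-1}$. ∎

The next construction is standard; compare [DT, SZ].

**Proposition 2.4.** *For each $t\in\mathbb R$ there is exactly one point $w=\gamma_s(t)\in X_s$ with $w_n\in B_{t+n}$ for all large $n$. It satisfies this whenever $t+n\ge t_0$. The map $\gamma_s$ is continuous and injective, and $\Phi(\gamma_s(t))=\gamma_{\sigma s}(t+1)$. If $w\in X_s$ and $\operatorname{Re}w_n\ge R$ for all $n$, then $w=\gamma_s(t)$ for some $t\ge t_0$.*

*Proof.* For $t\ge t_0$ and $j\le N$, Lemma 2.3 shows that $G_j$ maps $B_{t+1}$ into $B_t$ with Lipschitz constant $1/2$. So $G_{s_0}\circ\dots\circ G_{s_{n-1}}(v_{t+n})$ converges uniformly in $t\geq t_0$. The limit escapes, so it lies in $X_s$ by (2.1). It is the only point of $X_s$ with $w_n\in B_{t+n}$ for all $n$. For general $t$, put $\gamma_s(t)=G_{s_0}\circ\dots\circ G_{s_{n-1}}(\gamma_{\sigma^ns}(t+n))$ with $n$ large. Injectivity follows from (2.2).

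For the last claim, write $\operatorname{Re}w_n=v_{t(n)+n}$. By Lemma 2.3(c), $t(n)\ge t_0$ and $w_j\in B_{t(n)+j}$ for $j<n$. So $t(n)$ is bounded, and any limit point $t$ has the required property. ∎

We call $\gamma_s$ the *hair* with itinerary $s$, and put $\gamma_s(+\infty)=\infty$. For binary $s$, this curve and its mirror image are the two hairs that [GJM] associate to $s$. The accumulation set is the continuum
$$L_s=\bigcap_{t\in\mathbb R}\overline{\gamma_s((-\infty,t])}\subset\widehat X_s .$$

## 3. Returns to the asymptotic value

An orbit that goes far to the left comes close to $v$, then follows the orbit of $v$ to the right, and may later jump to the left again. The next definition describes the possible times of these visits.

**Definition 3.1.** An integer $n\ge1$ is a *marker* if $s_{n-1}\ne0$. For markers $n<n'$ put
$$\kappa(n,n')=\min\{k(n),\ n'-n-2\}.$$
A triple of markers $n<n'<n''$ is *admissible* if $\kappa(n',n'')\ge n'-n$, and *strict* if this inequality is strict.

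A *chain* is an infinite increasing sequence of markers $(n_m)$ in which every three consecutive terms are admissible. It is *strict* if infinitely many of these triples are strict. It is *rigid* if it is not strict and, for all large $m$, every chain beginning with $n_{m-1},n_m$ has third term $n_{m+1}$.

For a chain we write $d_m=n_{m+1}-n_m$ and $\kappa_m=\kappa(n_m,n_{m+1})$. Admissibility says that $k(n_{m+1})\ge d_m$ and $d_{m+1}\ge d_m+2$. In particular, $d_m$ and $\kappa_m$ tend to infinity.

Marking the block $0^{d_m}$ that starts at $n_{m+1}$ turns a chain into a decomposition (1.2) whose words end in nonzero symbols. Conversely, the starting positions of the blocks in such a decomposition form a chain.

For $w\in X_s$ and $n\ge1$, define the *depth* $D_n(w)=-\operatorname{Re}w_{n-1}$. By Lemma 2.1(d),(e), uniformly in $w$ and $n$,
$$\log|w_n-v|=\varphi(-D_n(w))+O(1)\ \text{ if $n$ is a marker},\qquad D_n(w)<0\ \text{ otherwise}. \tag{3.1}$$
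Let $\delta_k=1/(F^k)'(v)$, and define $\ell_k$ by $\varphi(-\ell_k)=\log\delta_k$. Since $\log(1/\delta_k)=\sum_{j<k}\log F'(v_j)$, Lemma 2.1(c),(d) and (2.2) give
$$\ell_k-v_{k-1}\to+\infty,\qquad \ell_k/v_{k-1}\to1. \tag{3.2}$$

**Lemma 3.2.** *There is $C>0$ such that the following hold for $w\in X_s$, $n\ge1$ and $0\le k\le k(n)$.*

(a) *If $|w_{n+k}-v_k|\ge1/2$, then $D_n(w)\le\ell_k+C$. The hypothesis always holds for $k=k(n)$.*

(b) *If $n$ is a marker, $k$ is large enough and $w_{n+k}\in B_k$, then $D_n(w)\ge\ell_k-C$.*

*Proof.* We have $w_n=G_0^k(w_{n+k})$. For $k\ge1$, the map $G_0^k$ is univalent on $\mathbb C\setminus(-\infty,v_{k-1}]$ and sends $v_k$ to $v$ with derivative $\delta_k$. Let $r=\min\{1/2,\inf_k(v_k-v_{k-1})\}>0$.

In (a), Koebe's one-quarter theorem gives $|w_n-v|\ge r\delta_k/4$, which is also true for $k=0$. In (b), the distortion theorem gives $|w_n-v|\le4(h+1)\delta_k$ once $v_k-v_{k-1}\ge2(h+1)$. Both depth estimates now follow from (3.1) and $\varphi'\ge1/2$. The last sentence of (a) follows from Lemma 2.1(b). ∎

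By (a), each $D_n$ is bounded above on $X_s$. So if $w\to\infty$ in $X_s$, then inductively $\operatorname{Re}w_n\to+\infty$ for each $n$. Hence $D_n$ is continuous on $\widehat X_s$, with $D_n(\infty)=-\infty$.

We now fix three constants. By (2.2) and (3.2), there is an integer $j_0\ge t_0+1$ such that Lemma 3.2(b) applies for $k\ge j_0$ and
$$v_t\ge R+2,\quad v_{t+1/2}>2v_t\quad(t\ge j_0-1),\qquad v_{k-1}\le\ell_k-C<\ell_k+C\le2v_{k-1}\quad(k\ge j_0). \tag{3.3}$$
By (3.1) and continuity, there is $R_1\ge R$ such that
$$D_n(w)\ge R_1\quad\Longrightarrow\quad|w_{n+j}-v_j|<1/2\quad(0\le j\le j_0). \tag{3.4}$$
Finally, choose an integer $j_1\ge j_0$ with $v_{j_1-1}>R_1$.

We call $n$ a *return* of $w$ if $D_n(w)\ge R_1$. Every return is a marker. Let $O_s$ be the set of points of $X_s$ with infinitely many returns.

**Lemma 3.3.** *Let $n$ be a return of $w\in X_s$.*

(a) *If $n$ is the last return, then $w=\gamma_s(t-n)$ with $|t|<1/2$.*

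(b) *If $n'=n+d$ is the next return and $\kappa=\kappa(n,n')$, then $\kappa>j_0$, $|w_{n+\kappa}-v_\kappa|\ge1/2$, and*
$$D_n(w)\le\ell_\kappa+C\le2v_{\kappa-1}<v_{d-3/2}<D_{n'}(w)<v_{d-1/2}.$$

(c) *If $w\in O_s$, its returns form a chain.*

*Proof.* By (3.4), $\operatorname{Re}w_{n+j_0}\ge R$, and no return lies in $(n,n+j_0+1]$. By (3.3) and (3.4), the inclusion $w_{n+j_0}\in B_{t+j_0}$ forces $|t|<1/2$. So if $\operatorname{Re}w_{n+j}\ge R$ for all $j\ge j_0$, then $n$ is the last return, and Proposition 2.4 gives the conclusion of (a).

Otherwise, let $d-1$ be the first $j>j_0$ with $\operatorname{Re}w_{n+j}<R$. By Lemma 2.3(a), $\operatorname{Re}w_{n+d-1}\le-R$ and $\operatorname{Im}w_{n+d-2}>1$. By Lemma 2.3(c), $D_{n+d}(w)=v_{t+d-1}$ with $w_{n+j_0}\in B_{t+j_0}$, so $|t|<1/2$.

Put $\kappa=\min\{k(n),d-2\}$. For either value of the minimum, $|w_{n+\kappa}-v_\kappa|\ge1/2$, and so $\kappa>j_0$ by (3.4). Lemma 3.2(a) and (3.3) give the displayed inequalities with $n'=n+d$. They show that $n+d$ is a return, and it is the next one. This proves (a) and (b).

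For consecutive returns $n<n'<n''$, apply (b) twice:
$$v_{n'-n-3/2}<D_{n'}(w)\le 2v_{\kappa(n',n'')-1}<v_{\kappa(n',n'')-1/2}.$$
Hence the integer $\kappa(n',n'')$ exceeds $n'-n-1$, which proves (c). ∎

Next we show that a single late depth almost determines a point. Real parts of iterates are used in a similar way in [R2].

**Lemma 3.4.** *For each $K>0$ there is a sequence $\varepsilon_n\to0$ with the following property. Let $w,w'\in X_s$ satisfy $|D_n(w)-D_n(w')|\le K$. Suppose that $s_{n-1}\ne0$, or that both depths are at least $1$. Then the spherical distance between $w$ and $w'$ is at most $\varepsilon_n$.*

*Proof.* Let $n\ge3$. We first bound the hyperbolic distance in $\mathbb H$ between $w_{n-2}$ and $w'_{n-2}$ in terms of $K$. There are three cases.

If $w_{n-1}$ and $w'_{n-1}$ have real parts at least $R$, then $s_{n-1}\neq0$ and their imaginary parts lie in $[1/2,h]$. Their hyperbolic distance is bounded, and $G_{s_{n-2}}$ does not increase it.

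If both real parts are at most $-R$, apply Lemma 2.3(a),(b) along the segment joining the two points. It shows that $w_{n-2}$ and $w'_{n-2}$ are at distance at most $K+h$ and have imaginary parts in $[1,h]$.

Otherwise, both points lie in the compact set
$$J\cap\Pi\cap\{|\operatorname{Re}w|\le R+K\}\cap\big(\overline{S_1\cup\dots\cup S_N}\cup\{\operatorname{Re}w\le-1\}\big).$$
This set misses $[0,\infty)\supset F(\mathbb R)$, so each $G_j$ maps it to a compact subset of $\mathbb H$. This proves the bound.

The domains $U_n=G_{s_0}\circ\dots\circ G_{s_{n-3}}(\mathbb H)$ decrease and lie in $\Pi$. By Koebe's theorems,
$$|w-w'|\le c\operatorname{dist}(w,\partial U_n)\le ch,$$
with $c$ independent of $n$. Suppose the lemma fails along a sequence of $n\to\infty$. The corresponding points $w$ then stay bounded, and $\operatorname{dist}(w,\partial U_n)$ stays away from $0$. A limit of these points lies in $J$ and has a neighborhood contained in every $U_n$. There all iterates of $F$ omit $\mathbb R$, contradicting Montel's theorem. ∎

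For exponential maps, the division of orbits into the following three kinds is due to Devaney and Jarque [DJ].

**Proposition 3.5.** *The set $X_s$ contains exactly one point $p_s$ with bounded orbit. It lies in $L_s$ and satisfies $-R_1\le D_n(p_s)<R_1$ for all $n$. Moreover, $X_s$ is the disjoint union of $\{p_s\}$, $\gamma_s(\mathbb R)$ and $O_s$.*

*Proof.* Uniqueness follows from Lemma 3.4. By Lemma 3.3, a point with a return lies in $\gamma_s(\mathbb R)$ or in $O_s$, and its orbit is unbounded. Suppose $w$ has no return. If $\operatorname{Re}w_n\ge R_1$ for some $n$, then Lemma 2.3(a) gives the same for all later iterates, so $w=\gamma_s(t)$ with $t+n\ge t_0$. Otherwise the orbit is bounded.

Points of the hair have finitely many returns. So by Lemma 3.3(a), the points $\gamma_s(\frac12-i)$, $i\in\mathbb N$, have none. For fixed $n$ and large $i$ they therefore satisfy $|\operatorname{Re}w_n|<R_1$. Any limit point as $i\to\infty$ lies in $L_s$ and satisfies $|\operatorname{Re}w_n|\le R_1$ for all $n$. Its orbit is bounded, so it has no return. ∎

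The next lemma is a converse to Lemma 3.3.

**Lemma 3.6.** *Let $n<n'=n+d$ be markers with $\kappa=\kappa(n,n')\ge j_1$, and let $w\in X_s$.*

(a) *If $D_{n'}(w)=v_{d-1}$, then $D_n(w)\ge\ell_\kappa-C\ge v_{\kappa-1}>R_1$, and $n,n'$ are consecutive returns of $w$.*

(b) *If $D_{n'}(w)=v_{d-1/2}$, then $D_n(w)<R_1$.*

*Proof.* In (a), Lemma 2.3(b) gives $w_{n+j}\in B_j$ for $j_0\le j\le d-2$. Apply Lemma 3.2(b) with $k=\kappa$. These inclusions and (3.4) exclude returns between $n$ and $n'$. In (b) we get $w_{n+j_0}\in B_{j_0+1/2}$, so the conclusion of (3.4) fails. ∎

Let $A\subset\widehat X_s$ be a continuum containing $p_s$, and write $D_n(A)=\max_AD_n$. We say that $A$ *spans* a pair of markers $n<n'$ if $D_{n'}(A)\ge v_{n'-n-1}$. By the intermediate value theorem and Lemma 3.6(a),
$$A\text{ spans }(n,n'),\quad\kappa=\kappa(n,n')\ge j_1\quad\Longrightarrow\quad D_n(A)\ge\ell_\kappa-C\ge v_{\kappa-1}. \tag{3.5}$$
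In a chain with $d_{m-1}\ge j_1$, spanning $(n_m,n_{m+1})$ therefore implies spanning $(n_{m-1},n_m)$.

We say that such a continuum $A$ *follows* the chain if it spans $(n_m,n_{m+1})$ for infinitely many $m$. Equivalently, it does so for every $m$ with $d_m\ge j_1$. By compactness, this property passes to nested intersections.

**Proposition 3.7.**

(a) *$L_s$ follows every chain.*

(b) *A continuum that follows the chain of returns of $w\in O_s$ contains $w$.*

(c) *If $\beta(s)>-\infty$, then no chain is rigid. In this case there is a strict chain, with $s_{n_m-1}\ne0$ for all $m$, such that every continuum following it contains $\gamma_s(t)$ for all $t\le\beta(s)$.*

*Proof.* (a) Let $m$ be large, $w=\gamma_s(-n_m)$ and $k=k(n_m)\ge d_{m-1}$. Then $w_{n_m+k}\in B_k$, so $D_{n_m}(w)\ge v_{k-1}$ by Lemma 3.2(b). Hence each continuum $\overline{\gamma_s((-\infty,t])}$ follows the chain, and so does their intersection.

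(b) Let $A$ be the continuum. For large $m$, (3.5) and Lemma 3.3(b) give $D_{n_m}(A)\ge D_{n_m}(w)-2C$ and $D_{n_m}(A)>R_1$. So $A$ contains a point at which $D_{n_m}$ equals $\min\{D_{n_m}(w),D_{n_m}(A)\}$. By Lemma 3.4, these points converge to $w$.

(c) Moving $n$ back to the start of its block of zeros increases $k(n)-n$. So we can choose $n_m\to\infty$ with $s_{n_m-1}\ne0$ and $k(n_m)-n_m\to\beta(s)$, with equality for all $m$ if $\beta(s)$ is finite. Passing to a subsequence, we may assume
$$k(n_m)>n_m-n_1,\qquad n_{m+1}\ge n_m+k(n_m)+2 .$$
Then $\kappa_m=k(n_m)>d_{m-1}$, so this is a strict chain. Any two consecutive terms of any chain, if larger than $n_1$, can be continued by every sufficiently late tail of $(n_m)$. So no chain is rigid.

Let $A$ follow $(n_m)$, and let $t\le\beta(s)$ be real. For large $m$, (3.5) gives $D_{n_m}(A)\ge v_{t+n_m-1}$. So $A$ contains a point $w^{(m)}$ with exactly this depth. By Lemma 2.3(b), $w^{(m)}_j\in B_{t+j}$ whenever $t+j\ge t_0$ and $0\le j\le n_m-2$. By Proposition 2.4, every limit point of $(w^{(m)})$ equals $\gamma_s(t)$. The case $t=+\infty$ follows because $A$ is closed. ∎

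## 4. Geometry of accumulation sets

### 4.1. Landing and indecomposable closures

**Theorem 4.1.** *Let $a>1$, and let $s$ be a bounded itinerary with infinitely many nonzero symbols. The closure of the hair $\gamma_s$ is $\widehat X_s$, and*
$$L_s=\{p_s\}\cup O_s\cup\{\gamma_s(t):-\infty<t\le\beta(s)\}. \tag{4.1}$$
*The hair lands if and only if $s$ has no chain, and in that case it lands at $p_s$.*

*Proof.* The inclusion $\supset$ in (4.1) follows from Propositions 3.5 and 3.7. For the other inclusion we must show that $\gamma_s(t)\notin L_s$ when $\beta(s)<t\le+\infty$.

Choose real numbers $\beta(s)<t''<t'<t$. By Lemma 3.2(a), (3.3) and (2.2), there is $j$ such that, on $X_s$,
$$D_n\le2v_{t''+n-1}<v_{t'+n-1}\qquad(n>j). \tag{4.2}$$
Increasing $j$, we may assume that $v_{t'+j}\ge R$ and that $\gamma_s(t)$ lies in the relatively open set
$$V=\{w\in\widehat X_s:\ -D_{j+1}(w)>v_{t'+j}+1\}.$$
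Let $w\in V\cap X_s$, and suppose there is a first index $n-1>j$ with $\operatorname{Re}w_{n-1}<R$. Lemma 2.3(a),(c) then gives $D_n(w)=v_{u+n-1}$ for some $u$ with $w_j\in B_{u+j}$. Thus $u>t'$, contradicting (4.2). So there is no such index, and Proposition 2.4 gives $V\subset\gamma_s([t_0-j,+\infty])$. Since $\gamma_s$ is injective, $V$ misses $L_s$. This proves (4.1). By Proposition 3.5, the closure of the hair is $\widehat X_s$.

If there is no chain, then $O_s=\emptyset$ by Lemma 3.3(c), and $\beta(s)=-\infty$ by Proposition 3.7(c). So $L_s=\{p_s\}$. If there is a chain, then $L_s$ follows it and $\{p_s\}$ does not, so the hair does not land. ∎

The papers [DJ, GJM, O] deduce indecomposability from a theorem of Curry, which requires a ray that accumulates on itself. We argue directly, since $L_s$ may be disjoint from the hair.

**Proposition 4.2.** *Every strict chain is followed by a nondegenerate indecomposable subcontinuum of $L_s$.*

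*Proof.* By Proposition 3.7(a) and Zorn's lemma, there is a minimal subcontinuum $A\subset L_s$ that contains $p_s$ and follows the chain $(n_m)$. It is not a point. Suppose $A=A_1\cup A_2$, where $A_1$ and $A_2$ are continua.

Take a large $m$ with $\kappa_{m+1}>d_m$. By (3.5), $D_{n_{m+1}}(A)\ge v_{d_m}$. So $A$ contains points $y$ and $z$ with
$$D_{n_{m+1}}(p_s)<D_{n_{m+1}}(y)=v_{d_m-1}<D_{n_{m+1}}(z)=v_{d_m-1/2}.$$
Some $A_i$ contains two of the three points $p_s,y,z$. By connectedness it contains a point with $D_{n_{m+1}}=v_{d_m-1}$, and there $D_{n_m}>R_1$ by Lemma 3.6(a). It also contains $p_s$ or $z$, and there $D_{n_m}<R_1$ by Proposition 3.5 or Lemma 3.6(b). Hence $A_i$ contains a point with $D_{n_m}=R_1$.

The same $i$ occurs for infinitely many $m$. Since $s_{n_m-1}\ne0$, Lemma 3.4 with $K=2R_1$ shows that the points with $D_{n_m}=R_1$ converge to $p_s$. Thus $A_i$ contains $p_s$ and follows the chain. By minimality, $A_i=A$. ∎

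**Theorem 4.3.** *Under the hypotheses of Theorem 4.1, the following are equivalent:*

1. *the closure of the hair is indecomposable;*
2. *the hair accumulates on each of its points;*
3. *$\infty\in L_s$;*
4. *$\beta(s)=+\infty$.*

*Proof.* The last three are equivalent by (4.1). If $\beta(s)=+\infty$, apply Proposition 4.2 to the chain of Proposition 3.7(c). The resulting indecomposable continuum contains the hair, so it is $\widehat X_s$. If $\infty\notin L_s$, then $\widehat X_s$ is the union of the continua $\overline{\gamma_s((-\infty,0])}$ and $\gamma_s([0,+\infty])$. The first omits $\infty$ and the second omits $p_s$. ∎

### 4.2. Types of accumulation sets

The marker that follows a marker $n$ is $n^+=n+k(n)+1$. Hence
$$\kappa(n,n')=k(n)-1\ \text{ if }n'=n^+,\qquad\kappa(n,n')=k(n)\ \text{ otherwise}. \tag{4.3}$$

**Lemma 4.4.** *If there is no strict chain, then any two chains have a common tail, and every chain is rigid.*

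*Proof.* We start with an observation. Let $n<n'$ be consecutive terms of a chain, with $n$ not its first term, and let $u$ be a marker strictly between them. Then $u\ge n+2$. For every marker $n''>n'$ we get
$$\kappa(n',n'')\ge k(n')-1\ge n'-n-1>n'-u,$$
so $(u,n',n'')$ is strict.

Suppose that chains $P$ and $Q$ have infinite symmetric difference. Take a large element $u$ of it, say $u\in Q\setminus P$. Let $u^-$ and $u'$ be its neighbors in $Q$, with $u^-<u<u'$. Let $n'$ be the first term of $P$ after $u$, and $q$ the first term of $Q$ after $n'$.

If $(u^-,u,n')$ is admissible, replace the terms of $Q$ strictly between $u$ and $q$ by the single term $n'$. The triple $(u,n',q)$ is strict by the observation, and the gap before $q$ has not increased. So the result is a chain. If this happened for infinitely many $u$, we could make infinitely many widely separated replacements in one of the two chains and obtain a strict chain.

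So for all large $u$ we have $\kappa(u,n')<u-u^-\le\kappa(u,u')$. By (4.3), $n'=u^+\ne u'$, that is, $u^+\in P\setminus Q$. The same holds with $P$ and $Q$ exchanged. Hence the large markers lie alternately in $P\setminus Q$ and $Q\setminus P$. By the observation they form a strict chain, a contradiction.

Finally, suppose a chain $(n_m)$ is not rigid. Then for infinitely many $m$ some chain begins with $n_{m-1},n_m$ and continues differently. Each such chain rejoins $(n_m)$ for good. Inserting infinitely many widely separated detours of this kind gives a chain with no tail in common with $(n_m)$, which is impossible. ∎

The next lemma adapts the head-start ordering of [RRRS] to depths at returns.

**Lemma 4.5.** *Let $(n_m)$ be a rigid chain, and let $W$ be the set of points of $O_s$ whose returns have a common tail with it. Then $W$ is nonempty and open in $L_s$. The set $W'=W\cup\{p_s\}$ has a strict total order $\prec$, with least element $p_s$, that is an open subset of $W'\times W'$.*

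*Proof.* By Proposition 3.7(c) and (4.1), $L_s=\{p_s\}\cup O_s$. Write $\Delta_m=D_{n_m}$. Throughout, $m$ is large, so the rigidity condition applies and $\kappa_{m+1}=d_m$.

*Step 1: $\Delta_{m+1}\le2v_{d_m-1}$ on $L_s$.* If this fails at $w$, then $w\in O_s$ and $n_{m+1}$ is a return of $w$. By Lemma 3.3(b), the next return $n'$ satisfies $\kappa(n_{m+1},n')>d_m$. So $n_m$, followed by the returns of $w$ from $n_{m+1}$ on, is a chain. Rigidity gives $n'=n_{m+2}$, contradicting $\kappa_{m+1}=d_m$.

*Step 2: there is $K$, independent of $m$, with the following property. If $w,w'\in L_s$ and $n_m,n_{m+1}$ are consecutive returns of $w'$, then*
$$\Delta_{m+1}(w')\le2\Delta_{m+1}(w)\quad\Longrightarrow\quad\Delta_m(w')\le\Delta_m(w)+K. \tag{4.4}$$

Put $d=d_m$ and $\kappa=\kappa_m\le d-2$. By Lemma 3.3(b), (3.3) and the hypothesis, we can write $\Delta_{m+1}(w')=v_{t'+d-1}$ with $|t'|<1/2$, and $\Delta_{m+1}(w)=v_{t+d-1}$ with $t>-1$. By Lemma 2.3(b),
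$$\zeta:=w_{n_m+\kappa}\in B_{t+\kappa},\qquad\zeta':=w'_{n_m+\kappa}\in B_{t'+\kappa}.$$
Let $x=v_{t+\kappa}$ and $x'=v_{t'+\kappa}$. For large real $y$ and all $i\ge1$ we have $F^i(y+1)>2F^i(y)$. Taking $i=d-1-\kappa$, the hypothesis and Step 1 give
$$x'-1\le x\le v_\kappa+1 .$$

The map $g=G_0^\kappa$ is univalent off $(-\infty,v_{\kappa-1}]$ and increasing on $(v_{\kappa-1},\infty)$. Since $x'>2v_{\kappa-1}$, it has uniformly bounded distortion on the disks of radius $h+2$ around $x$, $x'$ and $v_\kappa$. Let $\rho=|g(\zeta')-v|$. By Lemma 3.3(b), $|\zeta'-v_\kappa|\ge1/2$. The one-quarter theorem then bounds both $|g'(\zeta')|$ and $g'(v_\kappa)$ by $8\rho$.

Hence $g(x'-1)$ and $g(v_\kappa+2)$ are within $O(\rho)$ of $v$. By monotonicity, so are $g(x)$ and $g(x+1)$. Bounded distortion gives $g'(x)=O(\rho)$, and then $|g(\zeta)-v|=O(\rho)$. This says that $|w_{n_m}-v|=O(|w'_{n_m}-v|)$, and (4.4) follows from (3.1).

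*Step 3: the order.* Let $W_m$ be the set of $w\in L_s$ for which $n_m,n_{m+1}$ are consecutive returns, both of depth greater than $R_1$. This set is open in $L_s$. It is nonempty by Proposition 3.7(a) and Lemma 3.6(a). By Lemma 3.3 and rigidity, $W_m\subset W_{m+1}$ and $W=\bigcup W_m$.

Define $w\prec w'$ to mean that $\Delta_m(w')-\Delta_m(w)\to+\infty$. This is a strict partial order on $W'$, and $p_s\prec w$ for all $w\in W$. Consider the open condition
$$w'\in W_m,\qquad\Delta_m(w')>\Delta_m(w)+K. \tag{4.5}$$
If it holds for one large $m$, then (4.4) and Lemma 3.3(b) give
$$\Delta_{m+1}(w')-\Delta_{m+1}(w)>\tfrac12\Delta_{m+1}(w')>\tfrac12v_{d_m-3/2}>K .$$
By induction, $w\prec w'$. Conversely, $w\prec w'$ implies (4.5) for all large $m$. So $\prec$ is open. By Lemma 3.4, distinct points of $W$ satisfy $|\Delta_m(w)-\Delta_m(w')|>K$ for all large $m$. So $\prec$ is total. ∎

**Lemma 4.6.** *A continuum $A$ that follows some chain follows every chain that is not rigid.*

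*Proof.* Let $A$ follow $P$. If $n$ is a large marker and $n'$ is the first term of $P$ after it, then $A$ spans $(n,n')$. Since a large value of $k(n)$ forces $n$ to be large, (3.5) and (4.3) give $j_2>j_1$ such that
$$D_n(A)\ge v_{k(n)-2}\quad\text{for every marker $n$ with }k(n)\ge j_2. \tag{4.6}$$

Suppose that $A$ does not follow a chain $Q$. Discard initial terms so that all gaps of $Q$ are at least $j_2$ and $A$ spans no pair of consecutive terms. Let $u_0,u_1,\ldots$ be any chain that begins with two consecutive terms of $Q$. Then $A$ spans no pair $(u_{i-1},u_i)$, since otherwise it would span $(u_0,u_1)$. So for $i\ge1$,
$$v_{k(u_i)-2}\le D_{u_i}(A)<v_{u_i-u_{i-1}-1}\le v_{k(u_i)-1}.$$
Together with admissibility and (4.3), this gives
$$k(u_i)=u_i-u_{i-1},\qquad D_{u_i}(A)<v_{k(u_i)-1},\qquad u_{i+1}\ne u_i^+. \tag{4.7}$$
In particular, $Q$ is not strict. If every such chain is a tail of $Q$, then $Q$ is rigid.

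Otherwise there are two such chains $(u_i)$ and $(q_i)$ with $u_0=q_0$, $u_1=q_1$ and $u_2<q_2$. Since $q_1<u_2<q_2$, (4.6) and (4.7) show that $A$ spans $(u_2,q_2)$. By (3.5) and (4.7), $\kappa(u_2,q_2)<k(u_2)$, so $q_2=u_2^+$. Then $u_2<q_2<u_3$ by (4.7), and the same argument gives $u_3=q_2^+$. Continuing, the markers from $u_2$ on are exactly $u_2<q_2<u_3<q_3<\cdots$.

By (4.7), the map $n\mapsto n-k(n)$ therefore sends each large marker to the second marker before it, and so is injective on large markers. Every chain that begins with two consecutive terms of $Q$ satisfies the first equation in (4.7). If these terms are large, they thus determine its third term. So $Q$ is rigid in this case too. ∎

**Theorem 4.7.** *Under the hypotheses of Theorem 4.1, exactly one of the following holds.*

(a) *There is no chain, and $L_s=\{p_s\}$.*

(b) *There is a rigid chain but no strict chain, and $L_s$ is an arc with $p_s$ as an endpoint.*

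(c) *There is a strict chain but no rigid chain, and $L_s$ is a nondegenerate indecomposable continuum.*

(d) *There are chains of both kinds, and $L_s$ is decomposable but contains a nondegenerate indecomposable continuum.*

*Proof.* We use three facts about nondegenerate metric continua [N, Chapters V and VI]:

- one with at most two non-cut points is an arc;
- each nonempty open subset contains a nondegenerate subcontinuum;
- one that has a proper subcontinuum with nonempty interior is decomposable.

By Lemma 4.4, the four combinatorial conditions are exhaustive. Case (a) is Theorem 4.1.

In case (b), $L_s=\{p_s\}\cup O_s$, and Lemma 4.4 gives $L_s=W'$ in the notation of Lemma 4.5. A point $z$ that is neither least nor greatest separates $L_s$ into the open sets $\{w\prec z\}$ and $\{w\succ z\}$. So $L_s$ is an arc whose endpoints are its least and greatest elements.

In case (c), apply Proposition 4.2 to a strict chain, taking the one from Proposition 3.7(c) if $\beta(s)>-\infty$. The resulting continuum follows every chain by Lemma 4.6. By Proposition 3.7(b),(c) and (4.1), it equals $L_s$.

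In case (d), Proposition 4.2 provides the indecomposable subcontinuum. Take $W$ from Lemma 4.5, a nondegenerate continuum $Y\subset W$, and points $x\prec y$ of $Y$. The set $I=\{z\in W:x\prec z\prec y\}$ is open in $L_s$. It is nonempty, since otherwise $\{w\prec y\}$ and $\{w\succ x\}$ would separate $Y$. It lies in $Y$, since a point $z\in I\setminus Y$ would separate $Y$ into $\{w\prec z\}$ and $\{w\succ z\}$. So $Y$ has nonempty interior and omits $p_s$. Hence $L_s$ is decomposable. ∎

**Examples 4.8.** In (1.1), let $b_j$ be the position where $0^{k_j}$ starts, so that $b_{j+1}-b_j=k_j+2$. Up to finitely many terms, chains are the subsequences of $(b_j)$ in which $b_j$ may follow $b_i$ when $k_j\ge b_j-b_i$. By Theorem 4.3, the closure of the hair is indecomposable exactly when
$$\sup_j\Big(k_j-\sum_{i<j}(k_i+2)\Big)=+\infty .$$
This holds for $k_j=3^j$. In the other rows of the table in §1, $\beta(s)=-\infty$, so $L_s$ is bounded and misses the hair.

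For $k_j=cj$, a chain cannot skip a late block. So there is no chain for $c=1$, all chains are rigid for $c=2$, and all are strict for $c\ge3$. For $k_j=2^j$ and large $i$, both $b_{i+1}$ and $b_{i+2}$ may follow $b_i$, so chains exist and none is rigid.

Case (d) occurs for $s=10^{k_1}10^{k_2}1\ldots$ with $k_1=k_2=1$ and $k_{j+2}=k_j+k_{j+1}+2$. Here the markers are the starting positions $b_j$ of the blocks, and $k_j=b_j-b_{j-2}$. The sequence $(b_j)_{j\ge2}$ is a strict chain. The chain $(b_{2j})$ is rigid: after $b_{2j-2},b_{2j}$, the term $b_{2j+1}$ is excluded by (4.3), and a term $b_i$ with $i>2j+2$ is excluded because $k_i<b_i-b_{2j}$.

### 4.3. Non-landing angles

**Theorem 4.9.** *Let $a>1$, and let $\theta\in(0,1/2)$ be non-dyadic. The closure of $\gamma_{s(\theta)}$ meets $\partial\mathcal A^*$ exactly at $\xi(\theta)=p_{s(\theta)}$. It is indecomposable if and only if*
$$\liminf_{n\to\infty}2^n\|2^n\theta\|=0. \tag{4.8}$$
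*The set of angles satisfying (4.8), and the larger set of angles whose hairs do not land, are both residual and have Hausdorff dimension $1/2$.*

*Proof.* Points of $\partial\mathcal A^*$ have bounded orbits, so the first claim follows from Propositions 2.2 and 3.5. By the definition of $s(\theta)$,
$$2^{-k(n)-2}<\|2^n\theta\|<2^{-k(n)-1}.$$
So (4.8) means that $\beta(s(\theta))=+\infty$, and Theorem 4.3 applies. Condition (4.8) defines a $G_\delta$ set containing the dyadic rationals. It is therefore residual, and remains so when they are removed.

For the lower bound, let $M_j=(j+2)!$. Put $s_n=0$ for $M_j\le n<2M_j+j$, and choose the other symbols by independent fair coin tosses. Almost surely there are infinitely many ones and $\beta(s)=+\infty$. The free positions have lower density $1/2$. So a dyadic interval of length $2^{-n-1}$ has probability at most $2^{-(1/2-o(1))n}$. The mass distribution principle gives dimension at least $1/2$.

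For the upper bound, it suffices to treat the sequences (1.2) with $\tau_0$ and $d_1$ fixed, since there are countably many choices. For $m\ge2$, consider the prefix that ends with the block $0^{d_m}$, and put $d=d_m$. This prefix is determined by $d$, the set $\{d_2,\dots,d_{m-1}\}$, and the word $\tau_1\cdots\tau_{m-1}$, which has length $d-d_1$. The length of the prefix is at least $d_2+\dots+d_{m-1}+2d$.

For $\alpha>1/2$, the $\alpha$-th powers of the lengths of the corresponding dyadic intervals thus have sum at most
$$\prod_{j\ge1}(1+2^{-\alpha j})\ \sum_{d\ge1}2^{d}\,2^{-2\alpha d}<\infty .$$
Each angle under consideration lies in infinitely many of these intervals. So these angles form a set of $\alpha$-dimensional Hausdorff measure zero. ∎

### 4.4. Exponential maps

We close by applying the same estimates to $E_\lambda$. The *address* of a point $z$ is the sequence of integers $c_n$ with $(2c_n-1)\pi<\operatorname{Im}E_\lambda^n(z)\le(2c_n+1)\pi$.

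**Theorem 4.10.** *Let $\lambda>1/e$, and let $c$ be a bounded address with infinitely many nonzero entries. The hair of $E_\lambda$ with address $c$ fails to land if and only if $c$ has the form (1.2), with no restriction on the last symbols of the words. Its closure is indecomposable if and only if $\beta(c)=+\infty$.*

*Proof.* Take $F=E_\lambda$, $v=0$, $S_j=\{j\pi<\operatorname{Im}w<(j+1)\pi\}$ and $\varphi(x)=x$. Lemma 2.1(a)–(d) hold by inspection, and (d) now holds on $S_0$ as well.

An orbit with address $c$ never meets $\mathbb R$. The sign of $\operatorname{Im}F^n(z)$ is that of the first nonzero entry among $c_n,c_{n+1},\ldots$. These signs and $c$ determine the strip of height $\pi$ that contains each iterate. So the hair with address $c$ is $\gamma_s$ or its mirror image, for a bounded itinerary $s$ with zeros in the same positions as $c$.

Declare every $n\ge1$ a marker. Chains then correspond to decompositions (1.2) with no restriction on last symbols. Statement (3.1), which was the only use of Lemma 2.1(e), remains true.

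Apart from (3.1), the arguments of §2.2, §3 and §4.1 use only Lemma 2.1(a)–(d) and the fact that $F$ is a real entire map with bounded singular set. They use that a marker is preceded by a nonzero symbol only in Proposition 4.2. The proof of Theorem 4.3 applies that proposition only to the chain of Proposition 3.7(c), which has this property by construction. So Theorems 4.1 and 4.3 hold for $E_\lambda$, and they give the two assertions. ∎
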